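\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\bG}{\mathbb G}
\newcommand{\bg}{\mathfrak g}
\newcommand{\In}{\mathbf 1_E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\BV}{\operatorname{BV}_H}
\newcommand{\Var}{\operatorname{Var}_H}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[The Bourgain-Brezis-Mironescu-D\'avila theorem without blow-up]{The Bourgain-Brezis-Mironescu-D\'avila theorem\\ in Carnot groups without blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{22E30, 26B30, 35K08, 53C17}

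\begin{abstract}
We give a short and elementary proof of the formula
\[
\lim_{s\nearrow 1/2}(1-2s)\,\mathfrak P_{H,s}(E)=\frac{4}{\sqrt\pi}\,\mathfrak P_H(E),
\]
which Garofalo and Tralli established for sets of finite measure and finite horizontal perimeter in a Carnot group of step two. The proof rests on a commutator identity and a partition of unity. It uses neither the structure theory of sets of finite perimeter nor a formula for the heat kernel, and it carries over to Carnot groups of any step.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{S:intro}

Bourgain, Brezis and Mironescu showed in \cite{BBM} that first-order Sobolev norms in $\Rn$ can be recovered as limits of nonlocal energies. Their question about functions of bounded variation was answered by D\'avila \cite{Da}. For a set $E\subset\Rn$ of finite measure and finite De Giorgi perimeter $P(E)$, his theorem gives
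\[
\lim_{s\nearrow 1/2}(1-2s)\int_{\Rn}\int_{\Rn}\frac{|\In(x)-\In(y)|}{|x-y|^{n+2s}}\,dx\,dy=c_n\,P(E),
\]
with an explicit constant $c_n>0$. A companion result, which originates in the work of Ledoux \cite{Led} and was proved in \cite{MPPP}, recovers $P(E)$ from the short-time behaviour of the heat flow, with a constant that does not depend on $n$.

In \cite{GT1} Garofalo and Tralli used the heat flow to transplant D\'avila's theorem to a Carnot group $\bG$. Let $P_t$ be the heat semigroup of the horizontal Laplacian, and for $u\in L^1(\bG)$ and $0<s<1/2$ set
\begin{equation}\label{besov}
\mathscr N_{2s,1}(u)=\int_0^\infty\frac{1}{t^{1+s}}\int_\bG P_t\big(|u-u(g)|\big)(g)\,dg\,dt.
\end{equation}
The horizontal $s$-perimeter of $E\subset \bG$ is $\mathfrak P_{H,s}(E)=\mathscr N_{2s,1}(\In)$. Writing $\mathfrak P_H(E)$ for the horizontal perimeter, their result \cite[Theorem 1.1]{GT1} reads as follows.

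\begin{theorem}\label{T:main}
If $E$ is a measurable subset of a Carnot group $\bG$ of step two, with $|E|<\infty$ and $\mathfrak P_H(E)<\infty$, then
\[
\lim_{s\nearrow 1/2}(1-2s)\,\mathfrak P_{H,s}(E)=\frac{4}{\sqrt\pi}\,\mathfrak P_H(E).
\]
\end{theorem}

The proof in \cite{GT1} has two substantial ingredients. The first is the short-time asymptotic formula of Bramanti, Miranda and Pallara \cite{BMP}, which in turn depends on the blow-up and rectifiability theorems of Franchi, Serapioni and Serra Cassano \cite{FSSC}. The second is the explicit representation of the heat kernel in step two, from which the constant is computed. In their later paper \cite{GT2}, Garofalo and Tralli replaced the second ingredient by a decoupling property of the heat kernel, but kept the first. Accordingly, their limit formulas for BV functions are proved in groups having the so-called property (B), which requires that every set of finite perimeter blow up to a vertical half-space at each point of its reduced boundary. We also mention the recent work \cite{SZ}, where BV functions on Carnot groups are characterised by the boundedness of related nonlocal energies.

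The purpose of this note is to prove Theorem \ref{T:main} with neither ingredient. We show directly that, if $u$ has bounded horizontal variation and $\nu\,\mu$ is the polar decomposition of its horizontal gradient, then for every $h=(z,\sigma)\in\bG$
\begin{equation}\label{quot}
\lim_{r\to0^+}\frac1r\int_\bG|u(g\circ\delta_rh)-u(g)|\,dg=\int_\bG|\langle z,\nu\rangle|\,d\mu.
\end{equation}
Theorem \ref{T:main} follows by integrating \eqref{quot} against the heat kernel.

The content of \eqref{quot} is that the vertical variable $\sigma$ does not contribute, and the reason is simple. A step along a horizontal vector $x$ costs $|\langle x,\nu\rangle|$, so steps orthogonal to $\nu$ are free. The vertical displacement $[x,y]$ is obtained by going around a rectangle with sides $ax$ and $y/a$, for any $a>0$. If $y\perp\nu$ and $a$ is small, the long sides are free and the short sides cost almost nothing. Since $\nu$ varies from point to point, different rectangles must be used in different places, and a partition of unity takes care of this.

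Several of these ideas have antecedents. The principle that invariance in the directions orthogonal to the normal propagates to commutators underlies the identification of blow-ups in \cite{FSSC}, and the work of Ambrosio, Kleiner and Le Donne \cite{AKL} in higher step. Here it is applied to $u$ itself, in integral form. The smallness of vertical increments is the phenomenon behind the center collapse theorem of Cheeger and Kleiner \cite{CK}, and in Heisenberg groups Naor and Young \cite{NY} have obtained far deeper quantitative estimates. Our use of a partition of unity is a standard device for functionals of vector measures. Lemma \ref{L:gauss} is a known consequence of the decoupling property in \cite{GT2}, and the final passage from $t\to0^+$ to $s\nearrow1/2$ is in substance that of \cite[Section 3]{GT1}. We prove both in a few lines. Apart from elementary measure theory, the proof of Theorem \ref{T:main} takes for granted only the basic properties of the heat kernel listed in Section \ref{SS:heat}.

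The note is organised as follows. Section \ref{S:prelim} fixes the notation. Section \ref{S:key} contains the two asymptotics, horizontal and vertical, which make up \eqref{quot}, and Section \ref{S:main} deduces Theorem \ref{T:main}. In Section \ref{S:any}, which is not needed for Theorem \ref{T:main}, we extend the argument to arbitrary step. This removes property (B) from \cite[Theorems 1.2 and 1.4]{GT2}.

\section{Preliminaries}\label{S:prelim}

Let $\bG$ be a Carnot group of step two. Its Lie algebra is $\bg=V_1\oplus V_2$, where $[V_1,V_1]=V_2$ and $V_2$ is central, and it carries an inner product $\langle\cdot,\cdot\rangle$. We identify $\bG$ with $\bg$ through the exponential map, so that $V_1$ and $V_2$ are subsets of $\bG$, the inverse of $g$ is $-g$, and
\[
(z,\sigma)\circ(z',\sigma')=\big(z+z',\sigma+\sigma'+\tfrac12[z,z']\big).
\]
In particular, $(z,\sigma)=z\circ\sigma$, the product on $V_2$ is the sum, and
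\begin{equation}\label{rect}
x\circ y\circ(-x)\circ(-y)=[x,y],\qquad x,y\in V_1.
\end{equation}
The dilations $\delta_r(z,\sigma)=(rz,r^2\sigma)$ are automorphisms. Lebesgue measure $dg$ is invariant under left and right translations, and $\delta_r$ multiplies it by $r^Q$, where $Q=\dim V_1+2\dim V_2$.

To $x\in V_1$ we associate the left-invariant vector field $X\psi(g)=\frac{d}{d\tau}\psi(g\circ\tau x)\big|_{\tau=0}$. It has polynomial coefficients and is skew-symmetric with respect to $dg$. We denote by $X_1,\dots,X_m$ the fields associated with a fixed orthonormal basis $e_1,\dots,e_m$ of $V_1$.

\subsection{Horizontal perimeter}

Following \cite{CDG}, we say that $u\in L^1(\bG)$ belongs to $\BV(\bG)$ if
\[
\Var(u)=\sup\bigg\{\int_\bG u\sum_{j=1}^mX_j\zeta_j\,dg\ \bigg|\ \zeta\in C^1_0(\bG;\R^m),\ |\zeta|\le1\bigg\}<\infty,
\]
and we set $\mathfrak P_H(E)=\Var(\In)$. For $u\in\BV(\bG)$, the Riesz representation theorem provides a Radon measure $\mu$ with $\mu(\bG)=\Var(u)$, and a Borel map $\nu:\bG\to V_1$ with $|\nu|\equiv1$, such that
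\begin{equation}\label{parts}
\int_\bG u\,X\psi\,dg=-\int_\bG\psi\,\langle x,\nu\rangle\,d\mu,\qquad x\in V_1,\quad\psi\in C^\infty_0(\bG).
\end{equation}
This is all that we shall need to know about $\BV(\bG)$.

\subsection{Heat semigroup}\label{SS:heat}

Let $\Delta_H=\sum_{j=1}^mX_j^2$. The following facts hold in every Carnot group, see \cite[Section 1.G]{FS}. There is a Schwartz function $p\ge0$, with $\int_\bG p\,dh=1$, such that $p_t(h)=t^{-Q/2}p(\delta_{1/\sqrt t}h)$ solves $\p_tp_t=\Delta_Hp_t$ for $t>0$, and the heat semigroup is given by
\begin{equation}\label{pt}
P_tf(g)=\int_\bG f(g\circ h)\,p_t(h)\,dh=\int_\bG f(g\circ\delta_{\sqrt t}h)\,p(h)\,dh.
\end{equation}
In integrals with respect to $dh$, the letter $z$ always denotes the $V_1$-component of $h$.

\begin{lemma}\label{L:gauss}
For every unit vector $v\in V_1$ one has
\[
\int_\bG|\langle z,v\rangle|\,p(h)\,dh=\frac2{\sqrt\pi}.
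\]
\end{lemma}

\begin{proof}
Fix $\xi\in\R$ and let $\chi(h)=e^{i\xi\langle z,v\rangle}$. Since $X_j\langle z,v\rangle=\langle e_j,v\rangle$, we have $\Delta_H\chi=-\xi^2\chi$. As $p$ is a Schwartz function, we may differentiate $I(t)=\int_\bG\chi\,p_t\,dh$ under the integral sign and integrate by parts, obtaining $I'=-\xi^2I$. Since $I(0^+)=1$, it follows that $I(1)=e^{-\xi^2}$. The image of $p\,dh$ under $h\mapsto\langle z,v\rangle$ is therefore the Gaussian measure $(4\pi)^{-1/2}e^{-a^2/4}\,da$, whose first absolute moment is $2/\sqrt\pi$.
\end{proof}

\section{Horizontal and vertical increments: two key asymptotics}\label{S:key}

From now on we fix $u\in\BV(\bG)$, with $\mu$ and $\nu$ as in \eqref{parts}, and we let
\[
\omega(h)=\int_\bG|u(g\circ h)-u(g)|\,dg.
\]
The right invariance of $dg$ gives
\begin{equation}\label{sub}
\omega(h\circ h')\le\omega(h)+\omega(h'),\qquad\omega(h^{-1})=\omega(h)\le2\|u\|_{L^1(\bG)}.
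\end{equation}
Horizontal increments behave exactly as in $\Rn$, and the classical argument applies.

\begin{proposition}\label{P:hor}
For every $x\in V_1$ and every bounded continuous function $\vf\ge0$,
\begin{equation}\label{hor}
\int_\bG\vf(g)\,|u(g\circ x)-u(g)|\,dg\le\int_0^1\!\int_\bG\vf\big(g\circ(-\tau x)\big)\,|\langle x,\nu(g)\rangle|\,d\mu(g)\,d\tau.
\end{equation}
Moreover, $\omega(x)\le|x|\,\mu(\bG)$ and
\begin{equation}\label{horlim}
\lim_{r\to0^+}\frac{\omega(rx)}r=\int_\bG|\langle x,\nu\rangle|\,d\mu.
\end{equation}
\end{proposition}

\begin{proof}
Given $\psi\in C_0^\infty(\bG)$, let $\psi_\tau(g)=\psi(g\circ(-\tau x))$. Then $\p_\tau\psi_\tau=-X\psi_\tau$, and \eqref{parts} yields
\begin{equation}\label{ftc}
\int_\bG\psi(g)\big(u(g\circ x)-u(g)\big)\,dg=\int_\bG u\,(\psi_1-\psi_0)\,dg=\int_0^1\!\int_\bG\psi_\tau\,\langle x,\nu\rangle\,d\mu\,d\tau.
\end{equation}
The supremum over $|\psi|\le\vf$ gives \eqref{hor}. With $\vf=1$ we obtain $\omega(rx)\le r\int_\bG|\langle x,\nu\rangle|\,d\mu$ for all $r>0$. Conversely, let $|\psi|\le1$, apply \eqref{ftc} to $rx$ and divide by $r$. This gives $\liminf_{r\to0^+}\omega(rx)/r\ge\int_\bG\psi\,\langle x,\nu\rangle\,d\mu$, and the supremum over $\psi$ completes the proof of \eqref{horlim}.
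\end{proof}

We turn to vertical increments. By a \emph{path} to $h\in\bG$ we mean a finite sequence $\gamma=(x_1,\dots,x_n)$ in $V_1$ such that $h=x_1\circ\dots\circ x_n$. Its \emph{cost} in the direction $v\in V_1$ is
\[
\ell_\gamma(v)=\sum_{i=1}^n|\langle x_i,v\rangle|.
\]

\begin{lemma}\label{L:path}
Given $\sigma\in V_2$, a unit vector $v\in V_1$ and $\ve>0$, there is a path $\gamma$ to $\sigma$ with $\ell_\gamma(v)<\ve$.
\end{lemma}

\begin{proof}
Since $V_1=\R v\oplus v^\perp$ and $[v,v]=0$, we can write $\sigma$ as a finite sum $\sum_k[x_k,y_k]$, with $x_k,y_k\in V_1$ and $y_k\perp v$. By \eqref{rect}, for every $a>0$ the sequence $(ax_k,\,y_k/a,\,-ax_k,\,-y_k/a)$ is a path to $[x_k,y_k]$. The concatenation of these paths leads to $\sigma$ and has cost $2a\sum_k|\langle x_k,v\rangle|$, which is less than $\ve$ for small $a$.
\end{proof}

The next proposition is what takes the place of the blow-up theorem.

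\begin{proposition}\label{P:ver}
For every $\sigma\in V_2$ one has
\[
\lim_{r\to0^+}\frac{\omega(\delta_r\sigma)}r=0.
\]
\end{proposition}

\begin{proof}
We first claim that, for every path $\gamma=(x_1,\dots,x_n)$ to $\sigma$ and every bounded continuous $\vf\ge0$,
\begin{equation}\label{local}
\limsup_{r\to0^+}\frac1r\int_\bG\vf(g)\,|u(g\circ\delta_r\sigma)-u(g)|\,dg\le\int_\bG\vf\,\ell_\gamma(\nu)\,d\mu.
\end{equation}
Let $q_0=0$ and $q_i=q_{i-1}\circ rx_i$, so that $q_n=\delta_r\sigma$. Changing variable by a right translation and using \eqref{hor}, we find
\begin{align*}
\frac1r\int_\bG\vf(g)\,|u(g\circ q_i)&-u(g\circ q_{i-1})|\,dg=\frac1r\int_\bG\vf(g\circ q_{i-1}^{-1})\,|u(g\circ rx_i)-u(g)|\,dg\\
&\le\int_0^1\!\int_\bG\vf\big(g\circ(-\tau rx_i)\circ q_{i-1}^{-1}\big)\,|\langle x_i,\nu(g)\rangle|\,d\mu(g)\,d\tau.
\end{align*}
As $r\to0^+$, the last integral tends to $\int_\bG\vf\,|\langle x_i,\nu\rangle|\,d\mu$ by dominated convergence. Summing over $i$ proves \eqref{local}.

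Now fix $\ve>0$. By Lemma \ref{L:path}, the open sets $\{\ell_\gamma<\ve\}$, with $\gamma$ a path to $\sigma$, cover the unit sphere of $V_1$. Finitely many of them suffice, say those given by $\gamma_1,\dots,\gamma_N$. We can thus split $\bG$ into disjoint Borel sets $A_1,\dots,A_N$ such that $\ell_{\gamma_j}(\nu)<\ve$ on $A_j$. Let $M$ be a common bound for the functions $\ell_{\gamma_j}$ on the unit sphere. By inner regularity, there are compact sets $K_j\subset A_j$ with $M\mu(\bG\setminus\bigcup_jK_j)<\ve$. As the $K_j$ are disjoint, there are continuous functions $\vf_j\ge0$ with $\sum_j\vf_j\equiv1$ and $\vf_j=1$ on $K_j$.

The function $\sum_j\vf_j\,\ell_{\gamma_j}(\nu)$ is less than $\ve$ on $\bigcup_jK_j$, and at most $M$ elsewhere. Applying \eqref{local} to each pair $(\gamma_j,\vf_j)$ and adding, we conclude that
\[
\limsup_{r\to0^+}\frac{\omega(\delta_r\sigma)}r\le\int_\bG\sum_{j=1}^N\vf_j\,\ell_{\gamma_j}(\nu)\,d\mu\le\ve\,\mu(\bG)+\ve.
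\]
Since $\ve$ is arbitrary, the proposition follows.
\end{proof}

\section{Proof of Theorem \ref{T:main}}\label{S:main}

Let $h=(z,\sigma)$. Since $\delta_rh=rz\circ\delta_r\sigma$, from \eqref{sub} we have
\[
|\omega(\delta_rh)-\omega(rz)|\le\omega(\delta_r\sigma).
\]
Propositions \ref{P:hor} and \ref{P:ver} therefore give \eqref{quot}.

To integrate \eqref{quot} in $h$ we need a bound which is uniform in $r$. Write $\sigma=\sum_{i<j}c_{ij}[e_i,e_j]$, with coefficients $c_{ij}$ depending linearly on $\sigma$. Each summand has the form $[x,y]$ with $|x|=|y|=|c_{ij}|^{1/2}$. From \eqref{rect}, \eqref{sub} and the bound $\omega(x)\le|x|\,\mu(\bG)$ we obtain $\omega(\sigma)\le4\mu(\bG)\sum_{i<j}|c_{ij}|^{1/2}$. Hence, with $C$ depending only on $\bG$,
\begin{equation}\label{dom}
\frac{\omega(\delta_rh)}r\le C\mu(\bG)\big(|z|+|\sigma|^{1/2}\big),\qquad r>0.
\end{equation}

By \eqref{pt} and Tonelli's theorem,
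\[
F(t)\overset{def}{=}\frac1{\sqrt t}\int_\bG P_t\big(|u-u(g)|\big)(g)\,dg=\int_\bG\frac{\omega(\delta_{\sqrt t}h)}{\sqrt t}\,p(h)\,dh.
\]
The right-hand side of \eqref{dom} is integrable with respect to $p\,dh$. Thus $F$ is bounded, and \eqref{quot}, dominated convergence and Lemma \ref{L:gauss} give
\begin{equation}\label{ledoux}
\lim_{t\to0^+}F(t)=\int_\bG\int_\bG|\langle z,\nu(g)\rangle|\,p(h)\,dh\,d\mu(g)=\frac2{\sqrt\pi}\,\Var(u).
\end{equation}

Finally, \eqref{besov} reads $\mathscr N_{2s,1}(u)=\int_0^\infty t^{-\frac12-s}F(t)\,dt$. We split this integral at $t=1$, and substitute $t=\tau^{2/(1-2s)}$ in the first part:
\[
(1-2s)\,\mathscr N_{2s,1}(u)=2\int_0^1F\big(\tau^{2/(1-2s)}\big)\,d\tau+(1-2s)\int_1^\infty t^{-\frac12-s}F(t)\,dt.
\]
By \eqref{sub} we have $F(t)\le2\|u\|_{L^1(\bG)}t^{-1/2}$, so the last term is at most $2(1-2s)\|u\|_{L^1(\bG)}/s$. In the first term, $\tau^{2/(1-2s)}\to0$ as $s\nearrow1/2$ for every $\tau\in(0,1)$. By \eqref{ledoux} and the boundedness of $F$, we arrive at
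\begin{equation}\label{final}
\lim_{s\nearrow1/2}(1-2s)\,\mathscr N_{2s,1}(u)=\frac4{\sqrt\pi}\,\Var(u).
\end{equation}
The hypotheses of Theorem \ref{T:main} say precisely that $\In\in\BV(\bG)$, and the theorem is the case $u=\In$ of \eqref{final}.\qed

\section{Carnot groups of arbitrary step}\label{S:any}

Suppose now that $\bg=V_1\oplus\dots\oplus V_\kappa$, with $[V_1,V_j]=V_{j+1}$ and $V_{\kappa+1}=\{0\}$. We again identify $\bG$ with $\bg$. The dilation $\delta_r$ acts on $V_j$ as multiplication by $r^j$, and $Q=\sum_jj\dim V_j$. All the other definitions are unchanged.

\begin{theorem}\label{T:any}
Formulas \eqref{quot}, \eqref{ledoux} and \eqref{final} hold for every $u\in\BV(\bG)$, in every Carnot group $\bG$.
\end{theorem}

\begin{proof}
Let $\bG_j=V_j\oplus\dots\oplus V_\kappa$ and $\bG_{\kappa+1}=\{0\}$. By the Baker-Campbell-Hausdorff formula, $\bG_j$ is a subgroup, and the projection $\pi_j:\bG_j\to(V_j,+)$ is a homomorphism with kernel $\bG_{j+1}$. Moreover, for $x\in V_1$ and $w\in\bG_j$, the commutator $\{x,w\}=x\circ w\circ x^{-1}\circ w^{-1}$ lies in $\bG_{j+1}$, and $\pi_{j+1}\{x,w\}=[x,\pi_jw]$.

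Every $h\in\bG$ can thus be written as $h=z\circ\sigma$, with $z=\pi_1h$ and $\sigma\in\bG_2$. With $\bG_2$ in place of $V_2$, the preceding proofs apply word for word, except for those of \eqref{dom} and of Lemma \ref{L:path}.

As for \eqref{dom}, fix a homogeneous norm $\rho$ on $\bG$. By \cite[Lemma 1.40]{FS}, there are constants $C$ and $n$ such that every $h\in\bG$ is a product of $n$ elements of $V_1$, each of norm at most $C\rho(h)$. Hence $\omega(\delta_rh)/r\le Cn\,\mu(\bG)\rho(h)$, and $\rho$ is integrable with respect to $p\,dh$.

We prove Lemma \ref{L:path} for $\sigma\in\bG_j$, $j\ge2$, by downward induction on $j$, the case $j=\kappa+1$ being trivial. Since $V_2=[V_1,v^\perp]$, the vector $\pi_j\sigma$ is a finite sum of brackets
\[
w=[x_1,[x_2,\dots,[x_{j-1},y]\dots]],\qquad x_i,y\in V_1,\quad y\perp v.
\]
For each of them, and for $a>0$, the iterated commutator
\[
\{ax_1,\{ax_2,\dots,\{ax_{j-1},a^{1-j}y\}\dots\}\}
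\]
lies in $\bG_j$ and projects to $w$. It is a product of factors $\pm ax_i$ and $\pm a^{1-j}y$, whose number depends only on $j$, so it is reached by a path of cost $O(a)$ in the direction $v$. Multiplying these commutators and taking $a$ small, we obtain $c\in\bG_j$ with $\pi_jc=\pi_j\sigma$, together with a path to $c$ of cost less than $\ve/2$. Since $c^{-1}\circ\sigma\in\bG_{j+1}$, the induction hypothesis provides a path to $c^{-1}\circ\sigma$ of cost less than $\ve/2$. The concatenation of the two paths leads to $\sigma$.
\end{proof}

We note that Theorem \ref{T:any} concerns integrals over $\bG$. It makes no assertion about blow-ups at individual points, and in particular it does not establish property (B).

\end{document}
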